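\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\newcommand*{\C}{\mathbb C}
\newcommand*{\Nat}{\mathbb N}
\newcommand*{\R}{\mathcal R}
\newcommand*{\M}{\mathcal M}
\newcommand*{\E}{\mathcal E}
\newcommand*{\F}{\mathcal F}
\newcommand*{\G}{\mathcal G}
\newcommand*{\K}{\mathcal K}
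\newcommand*{\Ls}{\mathcal L}
\newcommand*{\La}{\Lambda}
\newcommand*{\Dt}{\Delta}
\newcommand*{\f}{\varphi}
\newcommand*{\co}{\gamma}
\newcommand*{\sbe}{\subseteq}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\si}{\mathrm{si}}
\newcommand*{\op}{\mathrm{op}}
\newcommand*{\red}{\mathrm r}
\newcommand*{\dualG}{\widehat{\G}}
\newcommand*{\cG}{\widehat{\G}^{\mathrm c}}
\newcommand*{\Gc}{\G^{\mathrm c}}
\newcommand*{\cLa}{\hat\La^{\mathrm c}}
\newcommand*{\cDt}{\hat\Dt^{\mathrm c}}
\newcommand*{\cf}{\hat\f^{\mathrm c}}
\newcommand*{\Ld}{L^1_\delta(\G)}
\newcommand*{\Lf}{L^1_\f(\G)}
\newcommand*{\vt}{\mathbin{\bar\otimes}}
\newcommand*{\braket}[2]{\langle#1\,|\,#2\rangle}
\newcommand*{\kket}[1]{\lvert#1\rangle\!\rangle}
\newcommand*{\bbra}[1]{\langle\!\langle#1\rvert}
\newcommand*{\cstar}{$C^*$-}

\begin{document}
\title[Completeness of relatively continuous subspaces]{Completeness of relatively continuous subspaces for coactions of locally compact quantum groups}
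\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buss extended Meyer's theory of generalized fixed point algebras to locally compact quantum groups under an additional hypothesis on the relatively continuous subspaces, called slice-completeness. We prove that this hypothesis holds automatically for dense complete subspaces. Thus, for every locally compact quantum group, the category of all continuously square-integrable Hilbert modules is equivalent to the category of Hilbert modules over the reduced crossed product.

We also classify the complete, relatively continuous subspaces that are not dense. For a semi-regular quantum group, they are slice-complete for all injective coactions if and only if the dual quantum group is exact. This settles two problems left open by Buss.
\end{abstract}
\maketitle

\section{Introduction}

Suppose that a locally compact group $G$ acts properly on a locally compact space $X$. Then $C_c(X)$ can be completed to a Hilbert module over $C_0(X)\rtimes_\red G$ whose algebra of compact operators is $C_0(G\backslash X)$. Rieffel \cite{Rieffel} took this as the model for his generalized fixed point algebras. A noncommutative system has no canonical substitute for $C_c(X)$, so a suitable subspace must be chosen. The condition that it should satisfy was found by Exel \cite{Exel} for Abelian groups and by Meyer \cite{Meyer} in general.

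In Meyer's approach one starts with an equivariant Hilbert module $\E$ over a $G$-\cstar algebra $B$. A square-integrable element $\xi\in\E$ defines an adjointable equivariant operator $\kket\xi\colon L^2(G,B)\to\E$, $f\mapsto\int_G\gamma_t(\xi)f(t)\,\mathrm dt$. A space $\R$ of such elements is \emph{relatively continuous} if $\kket\xi^*\kket\eta\in B\rtimes_\red G$ for all $\xi,\eta\in\R$. It is \emph{complete} if it is invariant under $G$ and $B$ and complete for the norm $\|\xi\|+\|\kket\xi\|$. When both conditions hold, the closure $\F(\E,\R)$ of $\kket\R$ is a Hilbert $B\rtimes_\red G$-module, and its compact operators form the generalized fixed point algebra.

\begin{theorem}[Meyer \cite{Meyer}]\label{thm:Meyer}
The complete, relatively continuous subspaces of $\E$ correspond bijectively, via $\R\mapsto\F(\E,\R)$, to the concrete Hilbert $B\rtimes_\red G$-modules $\F\sbe\Ls^G(L^2(G,B),\E)$. The subspace belonging to $\F$ is $\R_\F:=\{\xi:\kket\xi\in\F\}$.
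\end{theorem}

The pairs $(\E,\R)$ with $\R$ dense, complete and relatively continuous are called \emph{continuously square-integrable} Hilbert modules. Meyer deduced that their category is equivalent to that of Hilbert $B\rtimes_\red G$-modules.

Building on \cite{BM}, Buss \cite{Buss} carried this theory over to coactions of a locally compact quantum group $\G$. Invariance under $G$ becomes invariance under the convolution action $\xi\mapsto\omega*\xi$ of a dense subalgebra $L^1_0(\G)\sbe L^1(\G)$, and the crossed product is written $B\rtimes_\red\cG$. He obtained the bijection \cite[Theorem~7.3]{Buss} and the equivalence of categories \cite[Theorem~8.7]{Buss} for those complete subspaces that are \emph{slice-complete}, or \emph{s-complete}. This means that a square-integrable $\xi$ belongs to $\R$ as soon as $\kket\xi^*\kket\xi\in B\rtimes_\red\cG$ and $L^1_0(\G)*\xi\sbe\R$. He showed that the condition is automatic for co-amenable $\G$, and that it fails for $\R=\{0\}$ if the coaction is not injective. This leaves the following problems.

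\begin{question}\label{q}
{\bf (1)} Is s-completeness needed for dense subspaces, and hence for the equivalence of categories?

{\bf (2)} If the coaction is injective, must a complete subspace be s-complete?

{\bf (3)} If the coaction is injective, must a complete, relatively continuous subspace be a nondegenerate $L^1_0(\G)$-module?
\end{question}

The last two are raised in \cite{Buss}, after Propositions~6.8 and~6.11.

\subsection{Our main results}
Let $\G$ be any locally compact quantum group, and let the coactions be injective or not. We prove that every complete, relatively continuous subspace $\R\sbe\E$ satisfies
\[
\R=\R_{\F(\E,\R)}\cap\overline\R,
\]
where the bar denotes the closure in $\E$. We also determine which pairs $(\F(\E,\R),\overline\R)$ occur (Theorem~\ref{thm:class}). In particular, a dense $\R$ is always s-complete. So the answer to Question~\ref{q}(1) is no, and Meyer's equivalence of categories holds for all locally compact quantum groups with no extra hypothesis (Corollary~\ref{cor:dense}).

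The other two questions are governed by exactness in the sense of Kirchberg and Wassermann \cite{KW}. Both have a negative answer whenever the dual of $\G$ is not exact. Both have a positive answer if the dual is exact and $\G$ is semi-regular, where nondegeneracy means that $L^1_0(\G)*\R$ has dense span (Theorem~\ref{thm:exact}). For instance, Theorem~\ref{thm:Meyer} holds unchanged for all injective coactions of $C^*_\red(G)$ precisely when the locally compact group $G$ is exact. We do not know whether exactness is sufficient without semi-regularity. None of the other results needs a regularity assumption.

The main tool is Vaes' description of a core for the dual weight on a von Neumann algebraic crossed product \cite{Vaes}. We reach it through a Hahn--Banach argument in which the relevant functionals turn out to be automatically normal. No approximation property of $\G$ is involved. This contrasts with the situation for dual operator spaces, where Crann, De Ro and Krajczok \cite{CDK} show that a related slice map problem characterizes the approximation property. For the results on exactness we turn a one-sided problem into a problem about the ideal of null sequences in an algebra of bounded sequences. This device is familiar from Kirchberg's theory of exact \cstar algebras; for crossed products, compare \cite[Section~3]{BEW}.

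\section{Preliminaries and notational conventions}

We mostly use the notation of \cite{Buss}, whose results are cited with the numbering of the arXiv version. The closed linear span of a set $X$ is written $[X]$. Inner products are linear in the second variable, and $\omega_{u,w}(y):=\braket u{yw}$. A vector $v\in H$ is also viewed as an operator $\C\to H$.

The following facts on locally compact quantum groups can be found in \cite{KV,KV2,Thesis}. We represent the reduced \cstar algebra $\G$ on $H=L^2(\G)$ and put $M:=\G''$ and $L^1(\G):=M_*=\{\omega_{u,w}:u,w\in H\}$. The left Haar weight $\f$ on $M$ has GNS-map $\La$, modular group $\sigma$ and modular conjugation $J$. The modular element $\delta$ satisfies $\sigma_t(\delta)=\nu^t\delta$. The right Haar weight has a GNS-map $\Gamma$ such that $\Gamma(y)=\La(y\delta^{1/2})$ whenever $y\delta^{1/2}$ extends to an element of $\dom(\La)$.

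We write $\dualG\sbe\hat M$ for the dual, and put $\cG:=\hat J\dualG\hat J\sbe\hat M'$ and $\Gc:=J\G J$. The regular corepresentations $W\in\M(\G\otimes\dualG)$ and $V\in\M(\cG\otimes\G)$ satisfy
\[
\Dt(y)=W^*(1\otimes y)W=V(y\otimes1)V^*,\qquad(\id\otimes\Dt)(V)=V_{12}V_{13}.
\]
With the comultiplication $\cDt(x)=V^*(1\otimes x)V$, the algebra $\cG$ is the dual of the opposite quantum group $\G^\op$. Its left Haar weight $\cf$ has the GNS-map $\cLa(\hat Jy\hat J):=\hat J\hat\La(y)$.

We need two dense subspaces of $L^1(\G)$. The first is
\[
\Ld:=\spn\{\omega_{u,w}:u,w\in\dom(\delta^{1/2})\}.
\]
Put $\lambda(\omega):=(\omega\otimes\id)(W)$ and $\bar\omega(y):=\overline{\omega(y^*)}$. For $y\in\dom(\La)$, $\omega'\in L^1(\G)$ and $\omega\in\Ld$ we have
\begin{equation}\label{eq:inv}
\La\bigl((\bar\omega'\otimes\id)\Dt(y)\bigr)=\lambda(\omega')^*\La(y),\qquad
\La\bigl((\id\otimes\bar\omega)\Dt(y)\bigr)=\rho_\omega^*\La(y),
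\end{equation}
where $\rho\colon\Ld\to\cG$ is the linear map with dense range given by
\[
\rho_{\omega_{u,w}}:=(\id\otimes\omega_{\delta^{1/2}u,w})(V^*).
\]
The second identity is \cite[Proposition~1.9.13]{Thesis}.\footnote{In \cite{Thesis} inner products are linear in the first variable. For this reason $\delta^{1/2}$ is attached to the other index there, and also in \cite[Section~4]{Buss}. The space $\Ld$ is the same in both conventions, and it is contained in the algebra $L^1_0(\G)$ of \cite{Buss}.}

The second subspace, $\Lf$, consists of those $\omega$ for which there is $v_\omega\in H$ with
\[
\omega(y^*)=\braket{\La(y)}{v_\omega}\quad\text{for all }y\in\dom(\La).
\]
By construction of the dual Haar weight, $\hat\La(\lambda(\omega))=v_\omega$, and $\lambda(\Lf)$ is a core for $\hat\La$. Cores always refer to the $\sigma$-strong$^*$ topology on the algebra and the norm on the Hilbert space. If $m\in M$ and $\omega\in\Lf$, then $\omega(\,\cdot\,m)$ belongs to $\Lf$ and its vector is $mv_\omega$.

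A \emph{$\G$-\cstar algebra} is a \cstar algebra $B$ with a coaction $\co_B\colon B\to\M(B\otimes\G)$ that is continuous, that is, $[\co_B(B)(1\otimes\G)]=B\otimes\G$. Injectivity is not assumed. Throughout,
\[
A:=B\rtimes_\red\cG=[\co_B(B)(1\otimes\cG)]\sbe\Ls(B\otimes H).
\]
The dual coaction of $\cG$ on $A$ is
\begin{equation}\label{eq:dual}
\hat\co(a)=V_{23}^*(\co_B\otimes\id)(a)V_{23}.
\end{equation}
It fixes $\co_B(B)$, acts by $\cDt$ on $1\otimes\cG$, and is continuous. It is injective because $(\co_B\otimes\id)(a)=W_{23}^*a_{13}W_{23}$ for $a\in A$.

A \emph{Hilbert $B,\G$-module} is a Hilbert $B$-module $\E$ with a $\co_B$-compatible coaction $\co_\E\colon\E\to\M(\E\otimes\G)$ such that $[\co_\E(\E)(1\otimes\G)]=\E\otimes\G$. It follows that $[\co_\E(\E)(1\otimes H)]=\E\otimes H$, and that the action $\omega*\xi:=(\id\otimes\omega)\co_\E(\xi)$ satisfies $[L^1(\G)*\E]=\E$. Equivariant adjointable operators are denoted by $\Ls^\G$. The module $B\otimes H$ always carries the coaction determined by
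\begin{equation}\label{eq:BH}
\omega*\zeta=(\id\otimes\omega\otimes\id)\bigl(W_{23}(\co_B\otimes\id)(\zeta)\bigr).
\end{equation}

\section{Review of relative continuity}

Let $\E$ be a Hilbert $B,\G$-module. An element $\xi\in\E$ is \emph{square-integrable} if
\[
\bbra\xi\eta:=(\id\otimes\La)\bigl(\co_\E(\xi)^*(\eta\otimes1)\bigr)
\]
is defined for every $\eta\in\E$. Then $\kket\xi:=\bbra\xi^*$ belongs to $\Ls^\G(B\otimes H,\E)$. The square-integrable elements form a Banach space $\E_\si$ with norm $\|\xi\|_\si:=\|\xi\|+\|\kket\xi\|$; see \cite{BM}. By \cite[Propositions~3.8 and~4.7]{Buss}, square-integrability is preserved by equivariant adjointable operators $t$, by $b\in B$ and by $\omega\in\Ld$, and
\begin{equation}\label{eq:ket}
\kket{t\xi}=t\kket\xi,\qquad\kket{\xi b}=\kket\xi\co_B(b),\qquad\kket{\omega*\xi}=\kket\xi(1\otimes\rho_\omega).
\end{equation}
For $X\in\dom(\id\otimes\La)$ and $\omega\in\Lf$, slicing with functionals on $B$ shows that $(\id\otimes\La)(X)^*(1\otimes v_\omega)=(\id\otimes\omega)(X^*)$. Taking $X=\co_\E(\xi)^*(\eta\otimes1)$, we get
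\begin{equation}\label{eq:value}
\kket\xi(b\otimes v_\omega)=(\omega*\xi)b\quad\text{for }b\in B,\ \omega\in\Lf.
\end{equation}
Consequently,
\begin{equation}\label{eq:range}
L^1(\G)*\xi\sbe\overline{\ran}\,\kket\xi=[(L^1(\G)*\xi)B].
\end{equation}
By \cite[Propositions~5.14 and~5.15]{Buss}, there is a dense subspace $H_0\sbe H$ such that $B\odot H_0\sbe(B\otimes H)_\si$ and
\begin{equation}\label{eq:H0}
\kket{b\otimes v}\in(1\otimes\cG)\co_B(b)\quad(b\in B,\ v\in H_0),\qquad[\,\kket{B\odot H_0}\,]=A.
\end{equation}

\begin{definition}\label{def:complete}
A subspace $\R\sbe\E_\si$ is \emph{relatively continuous} if $\kket\R^*\kket\R\sbe A$. It is \emph{complete} if it is $\si$-closed, $\R B\sbe\R$ and $\Ld*\R\sbe\R$.
\end{definition}

Buss asks for invariance under the larger space $L^1_0(\G)$. For relatively continuous subspaces the two definitions turn out to agree (Remark~\ref{rem:compare}).

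A \emph{concrete Hilbert $A$-module} is a closed subspace $\F\sbe\Ls^\G(B\otimes H,\E)$ with $\F A\sbe\F$ and $\F^*\F\sbe A$. We attach to it the spaces
\[
\E(\F):=[\F(B\otimes H)],\quad\R_\F:=\{\xi\in\E_\si:\kket\xi\in\F\},\quad\R_\F^{\min}:=\R_\F\cap\E(\F),
\]
and call $\F$ \emph{essential} if $\E(\F)=\E$. By \eqref{eq:ket} and \eqref{eq:range}, $\R_\F$ is complete and relatively continuous, and
\begin{equation}\label{eq:into}
L^1(\G)*\R_\F\sbe\E(\F).
\end{equation}
The space $\R^{\min}_\F$ contains $\F(B\odot H_0)$. Hence it is dense in $\E(\F)$, and $\kket{\R^{\min}_\F}$ is dense in $\F$.

Conversely, let $\R$ be complete and relatively continuous. By \eqref{eq:ket}, the closure $\F=\F(\E,\R)$ of $\kket\R$ is a concrete Hilbert $A$-module. Clearly $\R\sbe\R_\F$, and \eqref{eq:range} gives $\E(\F)\sbe\overline\R$. The \emph{generalized fixed point algebra} of $(\E,\R)$ is $[\F\F^*]\sbe\Ls^\G(\E)$.

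\section{Ket operators and dual weights}

In this section we prove a density theorem for the module $B\otimes H$, on which the classification rests. We begin with the scalar case.

By Tomita--Takesaki theory, the right bounded vectors for the dual Haar weight are the vectors $\cLa(x)$, and $x$ is the corresponding operator of right multiplication. Since $\lambda(\Lf)$ is a core for $\hat\La$, this says that for $x\in\Ls(H)$ and $v\in H$,
\begin{equation}\label{eq:rb}
x\in\dom(\cLa)\text{ and }\cLa(x)=v\iff xv_\omega=\lambda(\omega)v\text{ for all }\omega\in\Lf.
\end{equation}

\begin{lemma}\label{lem:core}
Let $\Omega:=\Ld\cap\Lf$. Then $\cLa(\rho_\omega)=v_\omega$ for all $\omega\in\Omega$. The space $\rho(\Omega)$ is a core for $\cLa$ and is norm dense in $\cG$.
\end{lemma}
\begin{proof}
Let $\omega\in\Omega$, $\omega'\in\Lf$ and $y\in\dom(\La)$. Computing $(\omega'\otimes\omega)\Dt(y^*)$ with each of the identities \eqref{eq:inv}, we find
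\[
\braket{\La(y)}{\lambda(\omega')v_\omega}=\braket{\La(y)}{\rho_\omega v_{\omega'}}.
\]
Thus the first assertion follows from \eqref{eq:rb}.

The construction of the dual Haar weight, applied to $\G^\op$, gives a GNS-map $\hat\La^\op$ for a left Haar weight on $\hat M'$; see \cite[Section~4]{KV2}. It has a core, norm dense in $\cG$, consisting of the operators $x=(\id\otimes\omega_{u,w})(V^*)$ for which there is $v\in H$ with $\omega_{u,w}(y^*)=\braket{\Gamma(y)}v$ for all $y\in\dom(\Gamma)$. For such an operator, $\hat\La^\op(x)=v$. Fix one and put
\[
f_n:=\exp\bigl(-\tfrac1n(\log\delta)^2\bigr),\qquad g_n:=\delta^{-1/2}f_n,\qquad\omega_n:=\omega_{g_nu,f_nw}\in\Ld.
\]
The element $f_n$ is analytic for $\sigma$, with $\sigma_{\mathrm i/2}(f_n)=\exp\bigl(-\frac1n(\log\delta+\frac{\mathrm i}2\log\nu)^2\bigr)$. Both $f_n$ and $\sigma_{\mathrm i/2}(f_n)$ are uniformly bounded and tend strongly to $1$. For $y\in\dom(\La)$,
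\[
\omega_n(y^*)=\braket{\Gamma(f_nyg_n)}v=\braket{\La(f_nyf_n)}v=\braket{\La(y)}{J\sigma_{\mathrm i/2}(f_n)Jf_nv}.
\]
Hence $\omega_n\in\Omega$ and $v_{\omega_n}\to v$. Moreover, $\rho_{\omega_n}=(\id\otimes\omega_{f_nu,f_nw})(V^*)\to x$ in norm. So the closure of $\cLa|_{\rho(\Omega)}$ extends $\hat\La^\op$. By uniqueness of the left Haar weight, $\hat\La^\op$ and $\cLa$ have the same domain. The closure is therefore $\cLa$.
\end{proof}

Let $\alpha\colon N\to N\vt M$ be an action on a von Neumann algebra, that is, an injective normal unital coaction. The crossed product $P:=(\alpha(N)\cup1\otimes\hat M')''$ carries the dual action $\hat\alpha\colon P\to P\vt\hat M'$, which fixes $\alpha(N)$ and acts by $\cDt$ on $1\otimes\hat M'$. The map $T:=(\id\otimes\cf)\circ\hat\alpha$ is an operator valued weight from $P$ to $\alpha(N)$. The following result is \cite[Definition~3.4 and Proposition~3.10]{Vaes}, applied to $\G^\op$.

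\begin{theorem}[Vaes]\label{thm:Vaes}
Let $\mu$ be a normal semifinite faithful weight on $N$, and let $\tilde\mu:=\mu\circ\alpha^{-1}\circ T$. If $z\in P$ and $\tilde\mu(z^*z)<\infty$, then there is a net $(z_i)$ in
\[
\spn\{(1\otimes x)\alpha(n):x\in\dom(\cLa),\ n\in N,\ \mu(n^*n)<\infty\}
\]
such that $z_i\to z$ $\sigma$-strongly$^*$ and $\tilde\mu(|z_i-z|^2)\to0$.
\end{theorem}

We apply this to an action built from $B$. Let $B\sbe\Ls(K)$ be the universal representation and put $L:=K\otimes H$, so that $A\sbe\Ls(L)$. Write $\pi$ for $\co_B$ viewed as a representation on $L$, and set
\[
N:=\pi(B)'',\qquad U:=1_K\otimes V\in\Ls(L)\vt M,\qquad\alpha(n):=U(n\otimes1)U^*.
\]
Then $\alpha\circ\pi=(\pi\otimes\id)\circ\co_B$, so $\alpha$ is an action on $N$. The formula $\Pi(a):=W_{23}^*a_{13}W_{23}$, read on $K\otimes H\otimes H$, defines an isomorphism $\Pi\colon A''\to P$. Indeed, it sends $n\in N$ to $\alpha(n)$, and $1_K\otimes x$ to $1_L\otimes x$ for $x\in\hat M'$. On $A$ it agrees with $\pi\otimes\id$. Checking on the generators of $P$, we see that
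\begin{equation}\label{eq:alphahat}
\hat\alpha(z)=(\Pi\otimes\id)(U^*zU)\quad\text{for all }z\in P.
\end{equation}

For the rest of this section, leg numbers refer to $L\otimes H\otimes H$. Let $N\vt H$ be the $\sigma$-weak closure of $N\odot H$ in $\Ls(L,L\otimes H)$. We call a pair $(z,\theta)\in P\times(N\vt H)$ \emph{matched} if
\begin{equation}\label{eq:matched}
z(1\otimes v_\omega)=(\id\otimes\omega\otimes\id)\bigl(W_{23}(\alpha\otimes\id)(\theta)\bigr)\quad\text{for all }\omega\in\Lf.
\end{equation}
The matched pairs form a linear space. By \eqref{eq:rb}, it contains $(1\otimes x,1\otimes\cLa(x))$ for all $x\in\dom(\cLa)$.

\begin{lemma}\label{lem:matched}
If $(z,\theta)$ is matched, then so is $(z\alpha(n),\theta n)$ for every $n\in N$, and
\[
T(z^*z)=\alpha(\theta^*\theta).
\]
\end{lemma}
\begin{proof}
For all $X\in\Ls(L)\vt M$ and $\omega\in\Lf$ we have
\[
zX(1\otimes v_\omega)=(\id\otimes\omega\otimes\id)\bigl(W_{23}(\alpha\otimes\id)(\theta)X\bigr).
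\]
For $X=t\otimes m$ this is \eqref{eq:matched} for the functional $\omega(\,\cdot\,m)$, and both sides are $\sigma$-weakly continuous in $X$. The choice $X=\alpha(n)$ gives the first assertion.

Now take $X=U$. We have $(\alpha\otimes\id)(\theta)U=U_{12}\theta_{13}$. The corepresentation identity $W_{23}^*U_{13}W_{23}=U_{12}U_{13}$ can be rewritten as $U_{13}^*W_{23}U_{12}=W_{23}U_{13}^*$. Hence $Z:=U^*zU$ satisfies
\[
Z(1\otimes v_\omega)=(\id\otimes\omega\otimes\id)(U_{13}^*W_{23}U_{12})\,\theta=(1\otimes\lambda(\omega))U^*\theta.
\]
Let $\eta\in L$ and let $(\eta_i)$ be an orthonormal basis of $L$. By \eqref{eq:rb}, the slice $Z_i:=(\omega_{\eta_i,\eta}\otimes\id)(Z)$ belongs to $\dom(\cLa)$, and $\cLa(Z_i)=(\eta_i^*\otimes1)U^*\theta\eta$. Therefore
\[
\cf\bigl((\omega_{\eta,\eta}\otimes\id)(Z^*Z)\bigr)=\sum_i\cf(Z_i^*Z_i)=\|\theta\eta\|^2.
\]
This means that $(\id\otimes\cf)(Z^*Z)=\theta^*\theta$. Since $\theta^*\theta\in N$, Equation~\eqref{eq:alphahat} yields $T(z^*z)=\Pi(\theta^*\theta)=\alpha(\theta^*\theta)$.
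\end{proof}

We state the density theorem in dual form. No normality is assumed of the functionals.

\begin{theorem}\label{thm:density}
Let $f$ and $\phi$ be bounded linear functionals on $B\otimes H$ and $A$, respectively. Suppose that
\begin{equation}\label{eq:hyp}
f\bigl(c(b\otimes v_\omega)\bigr)=\phi\bigl(c(1\otimes\rho_\omega)\co_B(b)\bigr)
\end{equation}
for all $c\in A+\C1$, $b\in B$ and $\omega\in\Omega$. Then $f(\zeta)=\phi(\kket\zeta)$ for every $\zeta\in(B\otimes H)_\si$ with $\kket\zeta\in A$.
\end{theorem}
\begin{proof}
First we show that $\phi$ is normal. The module $B\otimes H$ is a corner of $B\otimes\K(H\oplus\C)$, whose bidual is $B''\vt\Ls(H\oplus\C)$. Thus $f$ extends to a $\sigma$-weakly continuous functional on $B''\vt H\sbe\Ls(K,L)$. By \eqref{eq:hyp}, $\phi(\,\cdot\,d)$ is then $\sigma$-weakly continuous on $A\sbe\Ls(L)$ for every $d=(1\otimes\rho_\omega)\co_B(b)$. These elements span a dense subspace of $A$ by Lemma~\ref{lem:core}, and the $\sigma$-weakly continuous functionals on $A$ form a norm closed subspace. So the same holds for all $d\in A$. As $d$ runs through an approximate unit, $\phi(\,\cdot\,d)\to\phi$ in norm. Hence $\phi=\Phi\circ\Pi$ for some $\Phi\in P_*$.

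Next we transfer $f$ to $N\vt H$. For $c=1$, Equation~\eqref{eq:hyp} reads
\[
f(b\otimes v_\omega)=\Phi\bigl((1\otimes\rho_\omega)\alpha(\pi(b))\bigr).
\]
Let $p\in B''$ be the central projection for which $(1-p)B''$ is the kernel of the normal extension of $\pi$. Then $f$ vanishes on $(1-p)B''\otimes v_\omega$ for all $\omega\in\Omega$. These vectors $v_\omega$ are dense in $H$, so $f$ vanishes on $(1-p)B''\vt H$. Since $pB''\cong N$, we get $f=F\circ(\pi\otimes\id)$ for a $\sigma$-weakly continuous functional $F$ on $N\vt H$. Normality and Lemma~\ref{lem:core} now give
\begin{equation}\label{eq:FPhi}
F\bigl(n\otimes\cLa(x)\bigr)=\Phi\bigl((1\otimes x)\alpha(n)\bigr)\quad\text{for all }n\in N,\ x\in\dom(\cLa).
\end{equation}

We claim that $F(\theta)=\Phi(z)$ for every matched pair $(z,\theta)$. Write $F(\theta')=\sum_k\braket{\eta'_k}{\theta'\eta_k}$ with $\sum\|\eta_k'\|^2\le1$ and $\sum\|\eta_k\|^2<\infty$. Adding $\sum\omega_{\eta_k,\eta_k}$ to any normal semifinite faithful weight on $N$, we obtain such a weight $\mu$ with
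\[
|F(\theta')|^2\le\mu(\theta'^*\theta')\quad\text{for all }\theta'\in N\vt H.
\]
Let $n\in N$ with $\mu(n^*n)<\infty$. By Lemma~\ref{lem:matched}, $\tilde\mu(|z\alpha(n)|^2)=\mu(n^*\theta^*\theta n)<\infty$. Choose a net $(z_i)$ approximating $z\alpha(n)$ as in Theorem~\ref{thm:Vaes}. Each $z_i$ is a finite sum $\sum_k(1\otimes x_k)\alpha(n_k)$. It is matched with $\theta_i:=\sum_kn_k\otimes\cLa(x_k)$, and $F(\theta_i)=\Phi(z_i)$ by \eqref{eq:FPhi}. Using Lemma~\ref{lem:matched} once more, we find
\[
|F(\theta_i-\theta n)|^2\le\mu(|\theta_i-\theta n|^2)=\tilde\mu(|z_i-z\alpha(n)|^2)\to0.
\]
Hence $F(\theta n)=\Phi(z\alpha(n))$. The admissible $n$ are $\sigma$-weakly dense in $N$, and the claim follows.

Finally, let $\zeta$ be as in the statement. Applying $\pi\otimes\id$ to \eqref{eq:value} and \eqref{eq:BH} shows that $\bigl(\Pi(\kket\zeta),(\pi\otimes\id)(\zeta)\bigr)$ is matched. Thus $f(\zeta)=\phi(\kket\zeta)$.
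\end{proof}

\section{Classification of complete, relatively continuous subspaces}

Throughout this section, $\G$ is an arbitrary locally compact quantum group, $B$ is a $\G$-\cstar algebra and $\E$ is a Hilbert $B,\G$-module. In the co-amenable case, the argument of \cite{Buss} uses a bounded approximate unit of $L^1_0(\G)$. The next result allows us to use an approximate unit of the generalized fixed point algebra instead.

\begin{proposition}\label{prop:key}
Let $\R\sbe\E$ be complete and relatively continuous, and let $\F:=\F(\E,\R)$. Then $[\F\F^*]\,\R_\F\sbe\R$.
\end{proposition}
\begin{proof}
Let $x,x'\in\F$ and $\eta\in\R_\F$. By \eqref{eq:ket}, $\zeta:=x'^*\eta\in B\otimes H$ is square-integrable and $\kket\zeta=x'^*\kket\eta\in A$. Since $\|t\eta\|_\si\le\|t\|\|\eta\|_\si$ for $t\in\Ls^\G(\E)$, it suffices to prove that $x\zeta\in\R$.

The graph $\{(\xi,\kket\xi):\xi\in\R\}$ is a closed subspace of the Banach space $\E\oplus\F$. Let $g$ and $h$ be bounded linear functionals on $\E$ and $\F$ with $g(\xi)=h(\kket\xi)$ for all $\xi\in\R$. Apply this identity to $(\omega*\xi)b\in\R$, where $\omega\in\Omega$ and $b\in B$. By \eqref{eq:ket} and \eqref{eq:value},
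\[
g\bigl(y(b\otimes v_\omega)\bigr)=h\bigl(y(1\otimes\rho_\omega)\co_B(b)\bigr)
\]
for all $y\in\kket\R$, and hence for all $y\in\F$. Taking $y=xc$, we see that $f:=g(x\,\cdot\,)$ and $\phi:=h(x\,\cdot\,)$ satisfy \eqref{eq:hyp}. Theorem~\ref{thm:density} gives $g(x\zeta)=h(x\kket\zeta)$. By the Hahn--Banach Theorem, $(x\zeta,x\kket\zeta)$ belongs to the graph.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:class}
The map $\R\mapsto(\F(\E,\R),\overline\R)$ is a bijection from the set of complete, relatively continuous subspaces of $\E$ onto the set of pairs $(\F,X)$, where $\F\sbe\Ls^\G(B\otimes H,\E)$ is a concrete Hilbert $A$-module and $X$ is a closed $B$-submodule of $\E$ with
\[
\E(\F)\sbe X\sbe\overline{\R_\F}.
\]
The inverse map is $(\F,X)\mapsto\R_\F\cap X$.
\end{theorem}
\begin{proof}
Let $\F$ be a concrete Hilbert $A$-module and let $(e_j)$ be an approximate unit of $[\F\F^*]$. Then $e_jx\to x$ for $x\in\F$, so $e_j\to1$ pointwise on $\E(\F)$. Since $\|1-e_j\|\le1$, every $\eta\in\R_\F$ satisfies
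\begin{equation}\label{eq:dist}
e_j\eta\in\R^{\min}_\F\quad\text{and}\quad\limsup_j\|\eta-e_j\eta\|_\si\le\dist(\eta,\E(\F)),
\end{equation}
where the distance is measured in the norm of $\E$.

Let $\R$ be complete and relatively continuous with $\F(\E,\R)=\F$. We already know that $\E(\F)\sbe\overline\R\sbe\overline{\R_\F}$. Take $\xi\in\R_\F\cap\overline\R$ and $\varepsilon>0$, and choose $\xi'\in\R$ with $\|\xi-\xi'\|<\varepsilon$. By Proposition~\ref{prop:key}, $\xi'+e_j(\xi-\xi')\in\R$. By \eqref{eq:dist} for $\eta=\xi-\xi'$, this element is eventually within $\varepsilon$ of $\xi$ in the $\si$-norm. As $\R$ is $\si$-closed, $\xi\in\R$. Thus $\R=\R_\F\cap\overline\R$.

Conversely, let $(\F,X)$ be given and put $\R:=\R_\F\cap X$. This space is relatively continuous, and it is complete by \eqref{eq:into}. It contains $\R_\F^{\min}$, so $\F(\E,\R)=\F$ and $\E(\F)\sbe\overline\R$. By \eqref{eq:dist}, the canonical map of Banach spaces
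\[
\R_\F/\R_\F^{\min}\to\E/\E(\F)
\]
is isometric, where the domain carries the quotient of the $\si$-norm. Its range is therefore closed, that is, $\overline{\R_\F}=\R_\F+\E(\F)$. It follows that $X=(\R_\F\cap X)+\E(\F)\sbe\overline\R$. Hence $\overline\R=X$.
\end{proof}

In particular, $\R_\F^{\min}$ is the smallest and $\R_\F$ is the largest complete, relatively continuous subspace with Hilbert module $\F$.

\begin{remark}\label{rem:compare}
The space $\R_\F$ is $L^1_0(\G)$-invariant by \cite[Proposition~6.12]{Buss}. By \eqref{eq:into}, so is every $\R_\F\cap X$ as above. Hence Definition~\ref{def:complete} yields the same complete, relatively continuous subspaces as \cite{Buss}. By \cite[Theorem~7.3]{Buss}, such a subspace $\R$ is s-complete if and only if $\R=\R_{\F(\E,\R)}$.
\end{remark}

Recall that a morphism $(\E_1,\R_1)\to(\E_2,\R_2)$ of continuously square-integrable modules is an operator $t\in\Ls^\G(\E_1,\E_2)$ with $t\R_1\sbe\R_2$ and $t^*\R_2\sbe\R_1$.

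\begin{corollary}\label{cor:dense}
Every dense, complete, relatively continuous subspace of $\E$ is s-complete. The map $\R\mapsto\F(\E,\R)$ is a bijection from these subspaces onto the essential concrete Hilbert $A$-modules. The functor $(\E,\R)\mapsto\F(\E,\R)$ is an equivalence from the category of all continuously square-integrable Hilbert $B,\G$-modules to the category of Hilbert $B\rtimes_\red\cG$-modules.
\end{corollary}
\begin{proof}
If $\overline\R=\E$ and $\F=\F(\E,\R)$, then $\R=\R_\F$ by Theorem~\ref{thm:class}. Moreover, $\E=[L^1(\G)*\R]\sbe\E(\F)$ by \eqref{eq:into}. Conversely, if $\F$ is essential, then $X=\E$ is the only possible choice in Theorem~\ref{thm:class}. This proves the first two assertions. By \cite[Theorem~8.7]{Buss}, the functor is an equivalence on the full subcategory of pairs with $\R$ s-complete. We have just shown that this is the whole category.
\end{proof}

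The smallest subspace has an intrinsic description too. Call a complete subspace $\R$ \emph{nondegenerate} if $\Ld*\R$ spans a $\si$-dense subspace of $\R$.

\begin{proposition}\label{prop:nondeg}
Let $\R$ be complete and relatively continuous, and let $\F:=\F(\E,\R)$. The $\si$-closed linear span of $\Ld*\R$ is $\R_\F^{\min}$. Hence $\F\mapsto\R_\F^{\min}$ is a bijection from concrete Hilbert $A$-modules onto nondegenerate, complete, relatively continuous subspaces. If $\R$ is dense, then it is nondegenerate.
\end{proposition}
\begin{proof}
Let $\R'\sbe\R$ be the $\si$-closed span in question. It is $\Ld$-invariant. To see that it is $B$-invariant, fix $\xi\in\R$ and $u\in\dom(\delta^{1/2})$, and define
\[
S:=(1\otimes u^*)\co_\E(\xi)\colon B\otimes H\to\E.
\]
For $b\in B$ and $w\in\dom(\delta^{1/2})$ we have
\[
S(b\otimes w)=(\omega_{u,w}*\xi)b,\qquad S\bigl(\co_B(b)(1\otimes w)\bigr)=\omega_{u,w}*(\xi b)\in\R'.
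\]
The first formula and \eqref{eq:ket} show that, for $\zeta\in B\odot\dom(\delta^{1/2})$,
\[
\kket{S\zeta}=\kket\xi\,\bigl(1\otimes1\otimes(\delta^{1/2}u)^*\bigr)V_{23}^*(\co_B\otimes\id)(\zeta).
\]
So $S$ maps $B\otimes H$ continuously into the Banach space $\E_\si$. The elements $\co_B(b)(1\otimes w)$ span a dense subspace of $B\otimes H$, so the second formula gives $\ran S\sbe\R'$. In particular, $(\omega_{u,w}*\xi)b\in\R'$. Thus $\R'$ is complete.

By \eqref{eq:ket}, $\F(\E,\R')=[\F(1\otimes\cG)]=\F$, and $\R'\sbe\R_\F^{\min}$ by \eqref{eq:into}. Theorem~\ref{thm:class} now gives $\R'=\R_\F^{\min}$. The remaining assertions follow from this and Corollary~\ref{cor:dense}.
\end{proof}

Since $L^1_0(\G)*\R\sbe\R_\F^{\min}$, one may replace $\Ld$ by $L^1_0(\G)$ in this result.

\section{Slice-completeness and exactness}

It remains to decide when $\R_\F^{\min}=\R_\F$ for all $\F$, essential or not.

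An ideal $I$ in a $\G$-\cstar algebra $B$ is \emph{invariant} if $[\co_B(I)(1\otimes\G)]=I\otimes\G$. Then $I$ and $B/I$ are $\G$-\cstar algebras, and $I\rtimes_\red\cG=[\co_B(I)(1\otimes\cG)]$ is an ideal in $A$. It is contained in the kernel of the canonical map $A\to(B/I)\rtimes_\red\cG$, which is
\[
\{a\in A:a(B\otimes H)\sbe I\otimes H\}.
\]
We call $\G$ \emph{exact} if these two ideals coincide for all $B$ and $I$. For $\G=C_0(G)$ this is exactness of $G$ as defined in \cite{KW}.

We shall apply this notion to $\cG$. The reduced crossed product of a $\cG$-\cstar algebra $(C,\beta)$ is $C\rtimes_\red\Gc=[\beta(C)(1\otimes\Gc)]$. We regard its dual coaction as a coaction of $\G$, using the isomorphism $\G\cong(\G^\op)^{\mathrm c}$ implemented by $\hat JJ$; see \cite[Section~2]{Vaes}.

\begin{lemma}\label{lem:quot}
Let $I\sbe B$ be an invariant ideal and let $q\colon A\to A/(I\rtimes_\red\cG)$ be the quotient map. Suppose that $a\in A\cup\co_B(B)$ satisfies $(\id\otimes\omega_{u,w})(a)\in I$ for all $u,w\in H$. Then $(q\otimes\id)\hat\co(a)=0$.
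\end{lemma}
\begin{proof}
The nondegenerate homomorphism $q\circ\co_B$ vanishes on $I$, so all slices of $(q\circ\co_B\otimes\id)(a)$ are zero. The three factors on the right of \eqref{eq:dual} are multipliers of $A\otimes\K(H)$, and we have just seen that $q\otimes\id$ annihilates the middle one.
\end{proof}

The quantum group $\G$ is \emph{semi-regular} if $\K(H)\sbe[\G\cG]$; see \cite{BSV}. This class contains all locally compact groups and their duals, and all compact and discrete quantum groups. Since $J\cG J=\cG$, semi-regularity is equivalent to $\K(H)\sbe[\cG\Gc]$.

\begin{proposition}\label{prop:range}
Suppose that $\G$ is semi-regular and $\cG$ is exact. Let $\E$ be a Hilbert $B,\G$-module with injective coaction. Then every $\xi\in\E_\si$ belongs to $\overline{\ran}\,\kket\xi$.
\end{proposition}
\begin{proof}
Put
\[
x:=\kket\xi,\qquad r_n:=(1+nxx^*)^{-1}\in\Ls^\G(\E),\qquad d_n:=\braket{r_n\xi}{r_n\xi}^{1/2}\in B.
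\]
Since $\xi-r_n\xi=nxx^*r_n\xi\in\ran x$, it is enough to show that $d_n\to0$. If $\co_B(b)=0$, then $\co_\E(\E b)=0$ and hence $\E b=0$. So $\co_B$ is isometric on the ideal $[\braket\E\E]$, and we need only prove that $\co_B(d_n)\to0$ in norm.

We first establish the weaker statement
\begin{equation}\label{eq:weak}
\|\co_B(d_n)(1\otimes y)\|\to0\quad\text{for all }y\in\cG.
\end{equation}
We have $\|r_n\|\le1$ and $\|r_nx\|\le n^{-1/2}$, so $r_n\to0$ pointwise on $\overline{\ran}\,x$. For $w\in H$, the element $\co_\E(\xi)(1\otimes w)\in\E\otimes H$ has all its coordinates in $\overline{\ran}\,x$ by \eqref{eq:range}. Therefore
\[
\|\co_B(d_n)(1\otimes w)\|=\|(r_n\otimes1)\co_\E(\xi)(1\otimes w)\|\to0.
\]
For $y=(\id\otimes\omega_{u,w})(V^*)$, the coaction identity gives
\[
\co_B(d_n)(1\otimes y)=(1\otimes1\otimes u^*)V_{23}^*(\co_B\otimes\id)\bigl(\co_B(d_n)(1\otimes w)\bigr).
\]
Such $y$ are dense in $\cG$, so \eqref{eq:weak} holds.

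Next we construct the extension to which exactness will be applied. Let $I:=c_0(\Nat,A)$ with the coordinatewise dual coaction $\beta$, and extend $\beta$ to $\M(I)=\ell^\infty(\Nat,\M(A))$. Identify $y\in\cG$ with the constant sequence $1\otimes y$. Let $Q\sbe\M(I)$ consist of the sequences $(\co_B(b_n))_n$ with $(b_n)$ bounded in $B$. Let $C\sbe\ell^\infty(\Nat,A)$ be the \cstar algebra generated by the self-adjoint space $Y:=[\cG Q\cG]$. It contains $I$ as an essential ideal, and $\cG$ acts on it by multipliers with $[\cG C]=C$. The map $\beta$ fixes $Q$ and restricts to $\cDt$ on $\cG$. Using $[\cDt(\cG)(1\otimes\cG)]=\cG\otimes\cG$ twice, we get
\[
[\beta(Y)(1\otimes\cG)]=[Y\odot\cG].
\]
By induction the same holds for all powers of $Y$, and hence for $C$. So $\beta$ makes $C$ a $\cG$-\cstar algebra with invariant ideal $I$.

We view elements of $\M(C\otimes\K(H))$ as sequences in $\M(A\otimes\K(H))$. Define
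\[
\Psi(t):=V_{23}^*(\co_B\otimes\id)(t)V_{23}\quad\text{for }t\in\Ls(B\otimes H).
\]
This homomorphism equals $\hat\co$ on $A$, and it sends $1\otimes y'$ to $1\otimes1\otimes y'$ for $y'\in\Gc$. Thus $C\rtimes_\red\Gc$ contains the sequences
\begin{equation}\label{eq:seq}
\Bigl(\Psi\bigl((1\otimes k^*)\co_B(b_n)(1\otimes k')\bigr)\Bigr)_n
\end{equation}
for all bounded $(b_n)$ and all $k,k'\in[\cG\Gc]$. By semi-regularity, this includes all $k,k'\in\K(H)$.

Let $p\in\K(H)$ be a rank-one projection. Since $\E\otimes\K(H)=[\co_\E(\E)(1\otimes\K(H))]$, we can approximate $\xi\otimes p$ by finite sums $\sum_i\co_\E(\xi_i)(1\otimes k_i)$. Then $d_n^2\otimes p=(\xi\otimes p)^*(r_n^2\otimes1)(\xi\otimes p)$ is approximated, uniformly in $n$, by
\[
\sum_{i,j}(1\otimes k_i^*)\co_B\bigl(\braket{\xi_i}{r_n^2\xi_j}\bigr)(1\otimes k_j).
\]
By \eqref{eq:seq}, the sequence $Z:=(\Psi(d_n^2\otimes p))_n$ belongs to $C\rtimes_\red\Gc$.

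We may write $Z=\tilde V^*(e^2\otimes p)\tilde V$, where $e:=(\co_B(d_n))_n$ and $\tilde V$ is the image of $V$ in $\M(C\otimes\K(H))=\Ls(C\otimes H)$. By \eqref{eq:weak} and $C=[\cG C]$, we have $eC\sbe I$. Hence $Z(C\otimes H)\sbe I\otimes H$. Exactness gives $Z\in I\rtimes_\red\Gc$, and this algebra consists of null sequences. Since the $n$th entry of $Z$ has norm $\|\co_B(d_n)\|^2$, the proof is complete.
\end{proof}

\begin{theorem}\label{thm:exact}
Let $\G$ be a locally compact quantum group. Consider the following statements, in which $B$ ranges over all $\G$-\cstar algebras.
\begin{enumerate}[label=\textup{(\roman*)}]
\item In every Hilbert $B,\G$-module with injective coaction, all complete, relatively continuous subspaces are s-complete.
\item In every Hilbert $B,\G$-module with injective coaction, all complete, relatively continuous subspaces are nondegenerate.
\item If $\co_B$ is injective, then so is the coaction on $B/I$ for every invariant ideal~$I$.
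\item The quantum group $\cG$ is exact.
\end{enumerate}
Then \textup{(i)}$\Leftrightarrow$\textup{(ii)}$\Rightarrow$\textup{(iii)}$\Rightarrow$\textup{(iv)}. If $\G$ is semi-regular, all four statements are equivalent.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:class} and Proposition~\ref{prop:nondeg}, both (i) and (ii) say that $\R_\F\sbe\E(\F)$ for all $\F$ whenever $\co_\E$ is injective. In the semi-regular case, this inclusion follows from (iv) by Proposition~\ref{prop:range}.

(i)$\Rightarrow$(iii). Let $\co_B$ be injective, and suppose that the image of $b\in B$ lies in the kernel of the coaction on $B/I$. Then $L^1(\G)*b\sbe I$. As $\hat\co$ fixes $\co_B(b)$, Lemma~\ref{lem:quot} gives $q(\co_B(b))=0$. Consider $\E:=B\otimes H$, whose coaction is injective, and the concrete Hilbert $A$-module $\F:=I\rtimes_\red\cG$. For a non-zero $v\in H_0$, Equation~\eqref{eq:H0} shows that $q(\kket{b\otimes v})=0$. Hence
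\[
b\otimes v\in\R_\F\sbe\E(\F)\sbe I\otimes H,
\]
so $b\in I$.

(iii)$\Rightarrow$(iv). Let $I$ be an invariant ideal in a $\cG$-\cstar algebra $C$. The dual coaction on $B:=C\rtimes_\red\Gc$ is injective, and $I\rtimes_\red\Gc$ is an invariant ideal. Let $a$ be in the kernel of $B\to(C/I)\rtimes_\red\Gc$. By Lemma~\ref{lem:quot} for $\cG$, the coaction on $B/(I\rtimes_\red\Gc)$ annihilates the image of $a$. By (iii), $a\in I\rtimes_\red\Gc$.
\end{proof}

For duals of discrete groups, the equivalence of (iii) and (iv) is essentially \cite[Proposition~A.5]{CLSV}. For duals of locally compact groups, the implication from (iv) to (iii) appears in \cite{GJKQ}.

\begin{remark}
{\bf (1)} If (i) holds and $\co_\E$ is injective, then every complete subspace $\R\sbe\E_\si$ is s-complete, relatively continuous or not. Indeed, suppose that $\kket\xi^*\kket\xi\in A$ and $\Ld*\xi\sbe\R$, and put $\F:=[\kket\xi A]$. Then $\R\cap\R_\F$ is complete and relatively continuous with Hilbert module $\F$. So it equals $\R_\F$, which contains $\xi$.

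{\bf (2)} If non-injective coactions are allowed in (i), the resulting property is equivalent to co-amenability of $\G$. One direction is \cite[Proposition~6.10]{Buss}. For the other, the canonical continuous coaction of $\G$ on its universal version has the same kernel as the reducing morphism \cite{Kustermans}. If $\G$ is not co-amenable, this kernel is non-zero, and $\{0\}$ is not s-complete by \cite[Proposition~6.8]{Buss}.
\end{remark}

We end with an explicit counterexample to Question~\ref{q}(2) and (3).

\begin{example}
Let $G$ be a finitely generated group that is not exact \cite{Gromov,Osajda}, and let $\G=C^*_\red(G)$. Let $\E=B=\ell^\infty(G)\rtimes_\red G\sbe\Ls(\ell^2G)$ be the uniform Roe algebra with its dual coaction, which is injective. As $\G$ is compact, all subspaces of $\E$ are relatively continuous and the $\si$-norm is equivalent to the given norm \cite[Remark~3.9 and Proposition~5.18]{Buss}. Thus
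\[
\R:=c_0(G)\rtimes_\red G=\K(\ell^2G)
\]
is complete and relatively continuous.

By a theorem of Roe and Willett \cite{RW}, $B$ contains a non-compact ghost, that is, a non-compact operator $b$ whose matrix entries vanish at infinity. All Fourier coefficients of $b$ lie in $c_0(G)$. Finitely supported functions are dense in the Fourier algebra $L^1(\G)$, so $L^1(\G)*b\sbe\R$ although $b\notin\R$. Hence $\R$ is not s-complete. Its s-completion $\R_{\F(\E,\R)}$ is degenerate by Proposition~\ref{prop:nondeg}.
\end{example}

\end{document}
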